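\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{op}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pv}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\CD}{\mathcal D}
\newcommand{\CL}{\mathcal L}
\newcommand{\CS}{\mathcal S}
\newcommand{\convp}{\stackrel{\Pv}{\longrightarrow}}

\title{The excess of weight-distances over graph-distances\\ in random graphs with general degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

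\begin{document}
\maketitle

\begin{abstract}
Give the edges of the configuration model i.i.d.\ weights $1+X$. For a class of power laws with exponent $\tau\in(2,3)$, Baroni, van der Hofstad and Komj\'athy showed that the weight-distance between two typical vertices exceeds their graph-distance by a tight amount exactly when the associated branching process with lifetimes $X$ explodes. We replace explosion by a series criterion that is necessary and sufficient for a much larger class of degrees, including all regularly varying tails with $\tau\in(2,3)$ and tails with $\tau=2$ and $\tau=3$. When the series diverges, its partial sums give the excess to first order. Within this class we determine exactly when tightness is equivalent to explosion. At $\tau=3$ the equivalence can fail, and exponential weights show a new phase transition. For arbitrary degree sequences, and under a mild condition on $X$, we find the excess up to a constant factor. Finally, for each $\tau\in(2,3)$ we construct a degree distribution with tail $x^{1-\tau+o(1)}$ for which no non-zero $X$ has a tight excess.
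\end{abstract}

\section{Introduction}
\subsection{Motivations}
Suppose that crossing an edge of a network takes one unit of time plus a random delay $X$. A fastest route has to balance the number of its edges against the delays on them. The difference between its passage time and the graph-distance, which we call the \emph{excess}, measures how much choice there is among paths of almost minimal length.

Baroni, van der Hofstad and Komj\'athy \cite{BHK} studied the excess in the configuration model with i.i.d.\ degrees $D\ge2$ such that
\begin{equation}\label{old}
\Pv(D>x)=x^{1-\tau}\e^{O((\log x)^\gamma)},\qquad \tau\in(2,3),\quad\gamma\in(0,1).
\end{equation}
Writing $F$ for the distribution function of $X$, they proved that the excess is tight if and only if
\begin{equation}\label{oldcrit}
\int_1^\infty F^{(-1)}(\e^{-x})\,\frac{\mathrm dx}{x}<\infty .
\end{equation}
Under \eqref{old}, this is also the condition for explosion of the local branching process with lifetimes $X$. Neither tightness nor explosion refers to a power law, so it is natural to ask whether the two are equivalent for all degree distributions. We show that they are not, and we find what decides tightness instead.

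\subsection{Notation and organization}
We call $(Z_n)$ tight, and write $Z_n=O_\Pv(1)$, if $\lim_{K\to\infty}\limsup_n\Pv(|Z_n|>K)=0$. Events hold with high probability (w.h.p.) if their probabilities tend to one. The $k$th iterate of a map $g$ is $g^{\circ k}$, and derivatives of concave functions are right derivatives. Constants $c,C>0$ and $O(\cdot)$ terms never depend on $n$, and $n$ is always taken large.

The model is defined in Section \ref{s:model} and the results are in Section \ref{s:res}. Section \ref{s:over} outlines the proofs and Section \ref{s:disc} compares our work with the literature.

\subsection{The model}\label{s:model}
In the configuration model with degrees $d_1,\dots,d_n$, which may depend on $n$, the $\CL_n=\sum_id_i$ half-edges are paired uniformly at random. Let $B_n+1$ be the degree of the vertex that carries a uniformly chosen half-edge. Our standing assumption is that, for some $c_0,C_0>0$,
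\begin{equation}\label{standing}
\min_id_i\ge2,\qquad \CL_n\le C_0n,\qquad \Pv(B_n\ge2)\ge c_0 .
\end{equation}
The degrees enter our results through
\[
g_n(s)=1-\E[(1-s)^{B_n}],\qquad \ph_n(x)=-\log g_n(\e^{-x}).
\]
Only the range $s\ge\sigma_n:=n^{-1/2}$, that is $x\le\ell_n:=\frac12\log n$, will matter.

The edges have i.i.d.\ weights $1+X_e$. We assume that $X\ge0$, $\inf\operatorname{supp}(X)=0$ and $\Pv(X>0)>0$. Atoms are allowed. With $F^{(-1)}(p)=\inf\{t:F(t)\ge p\}$, put
\[
q(x)=F^{(-1)}(\e^{-x}),\qquad f(\la)=-\frac1\la\log\E[\e^{-\la X}].
\]

\begin{definition}[Distances and excess]
Let $u,v$ be independent uniform vertices. We write $\CD_n$ for their graph-distance, $W_n$ for the least weight of a path between them, and $H_n$ for the number of edges of such a path (any one, if there are several). The excess is $\Delta_n=W_n-\CD_n$. All four are infinite if $u$ and $v$ are not connected.
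\end{definition}

The explicit criterion needs some regularity of $x-\ph_n(x)$, which equals $\log\E[\min(B_n,\e^x)]$ up to a bounded error.

\begin{definition}[Regular degrees]\label{d:reg}
A \emph{profile} is a continuous non-decreasing function $\la:[x_0,\infty)\to[1,\infty)$ such that $\ph(x)=x-\la(x)$ is positive, strictly increasing and unbounded. The degrees are \emph{regular} with profile $\la$ if one of the following holds.
\begin{itemize}
\item[\rm(H)] \emph{Heavy case.} We have $\ph(x)\le\theta x$ for some $\theta<1$, and $\ph(x)/x^{1+\eta}$ is eventually non-increasing for each $\eta>0$. For some $\gamma\in(0,1)$, $|\ph_n-\ph|\le C\ph^\gamma$ on $[x_0,\ell_n]$.
\item[\rm(B)] \emph{Borderline case.} The function $\la$ is concave and unbounded, $\la(x)/x\to0$, and
\[
\lim_{y\to\infty}\limsup_{n\to\infty}\sup_{y\le x\le\ell_n}|\ph_n(x)-\ph(x)|=0.
\]
\end{itemize}
For $k\ge1$ define $x_k$ by $\ph(x_k)=x_{k-1}$, and let
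\[
\la_k=\la(x_k)=x_k-x_{k-1},\qquad \kappa_n=\min\{k:x_k\ge\ell_n\},\qquad S_n=\sum_{k=1}^{\kappa_n}f(\la_k).
\]
\end{definition}

One should think of $\e^{x_k}$ as the size of the $k$th generation around a vertex, and of $\e^{\la_k}$ as the factor by which that generation has grown.

\subsection{Results}\label{s:res}
We begin with the criterion.

\begin{theorem}[Series criterion and size of the excess]\label{t:main}
Let the degrees be regular with profile $\la$. Then $\Delta_n$ is tight if and only if
\begin{equation}\label{crit}
\sum_{k=1}^\infty f(\la_k)=\sum_{k=1}^\infty\frac{-\log\E[\e^{-\la_kX}]}{\la_k}<\infty .
\end{equation}
If the series diverges, then $\Delta_n/(2S_n)\convp1$. Moreover,
\begin{equation}\label{forms}
S_n=O(1)+(1+o(1))\times
\begin{cases}
\sum_{k=1}^{\kappa_n}q(x_k)&\text{in case {\rm(H)}},\\[2pt]
\int_{x_0}^{\ell_n}f(\la(x))\la(x)^{-1}\,\mathrm dx&\text{in case {\rm(B)}},
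\end{cases}
\end{equation}
and in case {\rm(H)} the sequence $\CD_n-2\kappa_n$ is tight.
\end{theorem}

\begin{proposition}[I.i.d.\ degrees]\label{p:iid}
Theorem \ref{t:main}, as well as Corollary \ref{c:hop} and Theorem \ref{t:univ} below, holds for i.i.d.\ degrees $D\ge2$ in each of the following cases, with $x_0$ large.
\begin{itemize}
\item[\rm(a)] $\Pv(D>x)=x^{1-\tau}L(x)\e^{O((\log x)^\gamma)}$, where $\tau\in(2,3)$, $\gamma\in(0,1)$ and $L$ is any slowly varying function. This is case {\rm(H)} with $\ph(x)=(\tau-2)x-\log L_0(\e^x)$, where $L_0\sim L$ and $xL_0'(x)/L_0(x)\to0$.
\item[\rm(b)] $\Pv(D>x)\asymp x^{-1}(\log x)^{-1-a}$ with $a>0$. This is case {\rm(H)} with $\ph(x)=a\log x$.
\item[\rm(c)] $x^2\Pv(D>x)$ is slowly varying, $\E[D^2]=\infty$, and
$\log(\E[D^2;D\le\e^x]/\E[D])=\la(x)+o(1)$ for a concave function $\la$. This is case {\rm(B)}.
\end{itemize}
\end{proposition}

In (a) we have $x_{k+1}/x_k\to1/(\tau-2)$, so \eqref{crit} is equivalent to \eqref{oldcrit} by \eqref{forms}. The choice $L=1$ gives the theorem of \cite{BHK}. The behaviour in (c) is quite different.

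\begin{remark}[A phase transition at $\tau=3$]\label{r:ex}
Let $\Pv(D>x)\sim cx^{-2}\exp\{(\log x)^\beta\}$ with $\beta\in(0,1)$. Then (c) holds with $\la(x)=x^\beta+(1-\beta)\log x+\text{const}$. For $X\sim\mathrm{Exp}(1)$ we have $f(\la)=\log(1+\la)/\la$, and therefore
\[
\Delta_n\text{ is tight}\quad\Longleftrightarrow\quad\beta>1/2 .
\]
At $\beta=1/2$ we get $\Delta_n/(\log\log n)^2\convp1/2$. In contrast, the branching process explodes for every $\beta>0$, by the classical criterion for exponential lifetimes \cite[Chapter V]{Harris}: offspring $B$ gives explosion if and only if $\sum_j1/(j\E[\min(B,j)])<\infty$.

For the pure power law $\Pv(D>x)\sim cx^{-2}$ and the same weights, $\la(x)=\log x+\text{const}$ and
\[
\Delta_n\Big/\frac{\log n\,\log\log\log n}{(\log\log n)^2}\convp1 .
\]
\end{remark}

Since $\CD_n\le H_n\le W_n$, condition \eqref{crit} also makes $H_n-\CD_n$ tight. When it fails, we can tell which part of the excess is spent on additional edges.

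\begin{corollary}[Excess of the hopcount]\label{c:hop}
Let the degrees be regular and let the series \eqref{crit} diverge. If $\la f(\la)$ is regularly varying at infinity with index $\nu\in[0,1]$, then $(H_n-\CD_n)/(2S_n)\convp1-\nu$.
\end{corollary}

\begin{proof}
Let $\Delta_n^{(a)}$ be the excess for the weights $1+aX_e$, where $a>0$. This replaces $f(\la)$ by $af(a\la)\sim a^\nu f(\la)$, so $\Delta_n^{(a)}/\Delta_n\convp a^\nu$ by Theorem \ref{t:main}. Using the path that is optimal for $a=1$ gives $\Delta_n^{(a)}\le\Delta_n+(a-1)(W_n-H_n)$. Letting $a\to1$ from both sides, we obtain $(W_n-H_n)/\Delta_n\convp\nu$.
\end{proof}

We now compare tightness with explosion. Suppose that $B_n$ converges in distribution to a finite random variable $B$. We call $X$ \emph{explosive} if, with positive probability, the Galton--Watson tree with offspring $B$ and i.i.d.\ edge weights $X$ has an infinite path of finite weight. As in \cite{BHK}, consider continuous laws with $\inf\operatorname{supp}(X)=0$. Let $\mathcal E$ be the class of explosive ones, and $\mathcal T$ the class of those for which $\Delta_n$ is tight.

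\begin{theorem}[When tightness is the same as explosion]\label{t:univ}
Let the degrees be regular with profile $\la$, and let $B_n\to B$ in distribution. Then $\mathcal T\subseteq\mathcal E$. Equality holds if and only if there is an integer $C$ such that
\begin{equation}\label{univ}
\la_{Ck}\ge k\la_k\qquad\text{for all large }k .
\end{equation}
\end{theorem}

In case (H), condition \eqref{univ} always holds, because $\la_{2k}\ge(1-\theta)x_{2k}\ge(1-\theta)\theta^{-k}\la_k$. It fails for every $\beta$ in Remark \ref{r:ex}, where $\la_k\asymp k^{\beta/(1-\beta)}$. It does hold for some tails with $\tau=3$, such as $cx^{-2+1/\log\log x}$, for which $\log\la_k\sim\sqrt{2k}$.

Regularity cannot be dropped from these results. Even the correction $O((\log x)^\gamma)$ in \eqref{old} cannot be relaxed to $o(\log x)$.

\begin{theorem}[A power law for which the excess is never tight]\label{t:counter}
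For every $\tau\in(2,3)$ there is a degree distribution $D\ge2$ with $\Pv(D>x)=x^{1-\tau+o(1)}$ such that, for i.i.d.\ degrees, $\CD_n-2\log\log n/|\log(\tau-2)|$ is tight, while $\Delta_n\convp\infty$ for every $X$ with $\Pv(X>0)>0$.
\end{theorem}

For these degrees exponential weights are explosive and satisfy \eqref{oldcrit}. So a criterion for general degrees has to see the fine structure of $g_n$. Our last result provides one.

\begin{definition}[Plans]\label{d:plan}
Let $k_n=\min\{k:g_n^{\circ k}(\sigma_n)\ge1/2\}$. For $\rho\ge1$, a \emph{$\rho$-plan} is a finite sequence of thresholds $\xi_1,\dots,\xi_k\ge0$ for which the recursion
\[
s_0=\sigma_n,\qquad s_i=\min\{1,\rho F(\xi_i)\}\,g_n(s_{i-1})
\]
ends with $s_k\ge1/2$. Necessarily $k\ge k_n$. The cost of the plan is $k-k_n+\sum_i\xi_i$, and $\Gamma_n(\rho)$ is the infimum of the costs of all $\rho$-plans.
\end{definition}

\begin{theorem}[Arbitrary degrees]\label{t:gen}
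Assume only \eqref{standing}. For every $X$ and every $\rho>1$ there is $c>0$ such that
\[
c\,\Gamma_n(\rho)-O_\Pv(1)\le\Delta_n\le2\Gamma_n(1)+O_\Pv(1).
\]
Suppose in addition that
\begin{equation}\label{incr}
\liminf_{t\downarrow0}F(Mt)/F(t)>1\qquad\text{for some }M>1 .
\end{equation}
Then the lower bound also holds with $\rho=1$. In particular, $\Delta_n$ is then tight if and only if $\Gamma_n(1)$ is bounded.
\end{theorem}

Condition \eqref{incr} holds for the exponential, uniform, Gamma, Weibull and log-normal laws, and for flat laws such as $F(t)=\exp(-t^{-b})$. When the degrees are irregular and \eqref{incr} fails as well, our two bounds differ by the arbitrarily small change of $\rho$. The only exact criterion we have in that case is the implicit one of Proposition \ref{p:red}.

\begin{op}[Irregular degrees and slowly varying weights]
Find a scalar recursion, like the one in Definition \ref{d:plan}, that decides tightness for all degree sequences when \eqref{incr} fails.
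\end{op}

\subsection{Overview of the proof}\label{s:over}
The neighbourhoods of $u$ and $v$ meet when each has about $\sqrt n$ half-edges. In the approximating tree we mark each edge with probability $n^{-1/2}$ and look for the nearest mark. This turns the excess into a deterministic quantity, up to a tight error.

For upper bounds we keep an edge only if $X_e$ is below a threshold that depends on its generation. This is what a $1$-plan describes. For lower bounds, Lemma \ref{l:select} extracts from the exact integral recursion a single sequence of thresholds that does almost as well.

The series arises as follows. A threshold $\xi$ in generation $k$ costs at most $\xi$ in weight. It also shrinks the population by the factor $F(\xi)$, which costs about $\log(1/F(\xi))/\la_k$ generations. The least total cost is asymptotic to $f(\la_k)$. Regularity is what allows these fractions of a generation to be added up. In Theorem \ref{t:counter} the degrees are lacunary, and tiny losses are repeatedly rounded up to much larger ones.

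\subsection{Discussion and related problems}\label{s:disc}
Under \eqref{old}, the fluctuations of $\CD_n$ were found by van der Hofstad, Hooghiemstra and Znamenski \cite{HHZ}; see also \cite{HK}. Explosive weights were treated in \cite{BHK17}. The closest work to ours is \cite{BHK}, and our plans are a version of its degree-dependent percolation. Theorem \ref{t:gen} shows that, under \eqref{incr}, thinning of this kind loses only a constant factor for every degree sequence.

For tails as in \eqref{old}, Adriaans and Komj\'athy \cite{AK} found the first order of the weight-distance for all non-explosive weights. For weights $1+X$ their result gives $W_n/\CD_n\convp1$ and does not determine the excess. Jorritsma and Komj\'athy \cite{JK} obtained tight fluctuations around the main term under a summability condition, for preferential attachment with $\tau\in(2,3)$ and by a method that also covers the configuration model. The boundary exponents $\tau=2,3$ are posed as an open problem in \cite{AK}. Proposition \ref{p:iid}(b),(c) addresses it for weights bounded away from zero. Graph-distances at $\tau=3$ in related models are studied in \cite{DMM}, and first-passage percolation with finite-variance degrees in \cite{BHH}. We do not consider limit laws for the fluctuations.

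Several of our tools are classical. Iterated generating functions describe the growth of infinite-mean branching processes in \cite{Grey,SB}, and \cite{SB} studies irregular growth. The study of explosion through generating functions goes back to Sevast'yanov and Vatutin, and Vatutin used a condition related to \eqref{incr}; see the account by Amini, Devroye, Griffiths and Olver \cite{ADGO}. The lower bound through the lightest edge of each generation is taken from \cite{ADGO,AK}. Step 1 in Section \ref{s:red} is in the spirit of Dekking and Host \cite{DH}, and Lemma \ref{l:abel} is L\'evy's construction of an Abel function; see \cite{Sz}.

\paragraph{Organization of this paper.}
Section \ref{s:red} passes from the graph to a tree. Theorem \ref{t:gen} is proved in Section \ref{s:perc}, Theorem \ref{t:main} in Section \ref{s:series}, and Theorem \ref{t:univ} in Section \ref{s:univ}. Section \ref{s:iid} contains the proofs of Proposition \ref{p:iid} and Theorem \ref{t:counter}.

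\section{Reduction to a branching process}\label{s:red}
In this section we assume only \eqref{standing}, and we also allow $X=0$. The function $g_n$ is increasing and concave with $g_n(0)=0$, and
\begin{equation}\label{gprop}
ag_n(s)\le g_n(as)\quad(0\le a\le1),\qquad g_n(s)\ge s+c_0s(1-s).
\end{equation}
Fix $R$ with $F(R)(1+c_0/2)\ge1+c_0/4$. Then $F(R)\ge1/2$ and
\begin{equation}\label{boost}
F(R)g_n(s)\ge\min\{(1+c_0/4)s,\,1/2\}\qquad(0\le s\le1).
\end{equation}
Thus a plan that has reached the value $s$ can be completed by $O(1+\log(1/s))$ thresholds equal to $R$.

Consider the tree that starts with a single edge, of depth $0$, and in which the edges have i.i.d.\ numbers of child edges distributed as $B_n$. Each edge $e$ independently receives a copy $X_e$ of $X$, and is \emph{marked} with probability $\sigma_n$. The \emph{delay} of an edge is the sum of $X_e$ over its strict ancestors. Its \emph{birth time} is its depth plus its delay.

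Let $h(t)$ be the probability that a marked edge is born by time $t$, and let $h_k(t)$ be the probability that some marked edge of depth $k$ has delay at most $t$. Then
\begin{equation}\label{rec}
h_0(t)=\sigma_n\mathbf 1_{\{t\ge0\}},\qquad h_k(t)=\E[g_n(h_{k-1}(t-X))],\qquad h(t)\ge h_k(t-k).
\end{equation}
Put $t_n=\min\{t:h(t)\ge1/2\}$.

\begin{lemma}[Depth of the first mark]\label{l:depth}
There is an integer $r=r(c_0)$ such that, with probability at least $1/4$, a marked edge of depth at least $k_n-r$ is born by time $t_n$. Consequently
\[
A_n:=t_n-k_n+r+1\ge1,
\]
such an edge has delay at most $A_n$, and $h_k(t_n-k)\ge1/(4A_n)$ for some $k\in[k_n-r,t_n]$.
\end{lemma}

\begin{proof}
Depth $k$ contains a mark with probability $g_n^{\circ k}(\sigma_n)$. For $k<k_n$ this is at most $(1+c_0/2)^{-(k_n-1-k)}$, by \eqref{gprop}. The sum over $k<k_n-r$ is at most $1/4$ when $r$ is large, which proves the first claim. The last one is a union bound over the at most $A_n$ possible depths.
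\end{proof}

\begin{proposition}[Deterministic form of the excess]\label{p:red}
The sequences $\CD_n-2k_n$ and $\Delta_n-2A_n$ are tight. In particular, $\Delta_n$ is tight if and only if $A_n$ is bounded.
\end{proposition}

\begin{proof}
For $X=0$ we have $k_n-r\le t_n\le k_n$. It therefore suffices to show that $W_n-2t_n$ is tight for every $X$. Fix $\ve>0$ and let $M=\lceil\ve\sqrt n\rceil$.

\emph{Step 1: the time needed to see $M$ edges.}
Let $\mathbb T_u$ consist of $d_u$ independent copies of the tree above, joined at a root, with edge weights $1+X_e$. Let $N(t)$ count its edges born by time $t$, and put $T_u=\min\{t:N(t)\ge M\}$. Define $\mathbb T_v$ and $T_v$ independently in the same way. We claim that $T_u-t_n$ is tight.

Given $\delta\in(0,1/2)$, choose $R'$ with $1-F(R')\le c_0\delta(1-\delta)/2$. Whenever $h(t)\in[\delta,1-\delta]$, \eqref{gprop} gives
\[
h(t+1+R')\ge F(R')g_n(h(t))\ge h(t)+c_0\delta(1-\delta)/2 .
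\]
So $h(t_n-C)\le\delta$ and $h(t_n+C)\ge1-\delta$ for some $C=C(\delta)$. On the other hand,
\[
\E[(1-\sigma_n)^{N(t)}\mid d_u]=(1-h(t))^{d_u}.
\]
Since $\E[d_u]\le C_0$ and $(1-\sigma_n)^M\to\e^{-\ve}\in(0,1)$, Markov's inequality proves the claim.

\emph{Step 2: coupling and lower bound.}
Generate both trees by labelling each edge with an independent uniform half-edge. The lower node of the edge \emph{represents} the vertex that carries the label, and its child edges stand for the other half-edges of that vertex. The roots represent $u$ and $v$.

List the nodes $w_0,w_1,\dots$ of $\mathbb T_u$ by increasing weight-distance from the root, breaking ties lexicographically, and let $w_j$ have $b_j$ child edges. The node $w_j$ is determined by the weights of the child edges of $w_0,\dots,w_{j-1}$. Hence the labels of the edges leading to $w_1,w_2,\dots$ are i.i.d.\ uniform, and $b_1,b_2,\dots$ are i.i.d.\ copies of $B_n$.

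Let $J$ be the first index with $b_0+\dots+b_J\ge M$. W.h.p.\ $J\ge1$. Call $w_0,\dots,w_{J-1}$ \emph{inner}, and let $\CS_u$ be the subtree formed by their child edges. It has fewer than $M$ edges, and the vertices represented by its inner nodes have total degree at most $2M$. All its leaves are at distance at least $T_u$ from the root, and the leaf $w_J$ is at distance exactly $T_u$. Define $\CS_v$ likewise.

Order the half-edges of each vertex cyclically, so that each half-edge has a \emph{successor}. Let $\mathcal G$ be the event that both roots are inner and that
\begin{itemize}
\item[(i)] no vertex represented by an inner node is represented by a second node of $\CS_u\cup\CS_v$;
\item[(ii)] the labels in $\CS_u\cup\CS_v$ are distinct, and none is the successor of another.
\end{itemize}
Given $\mathbb T_v$, reveal the labels of $\CS_u$: first those leading to $w_1,\dots,w_J$, then those of the other leaves. Each is uniform given the earlier ones. It lies on the vertex of an earlier inner node, or of an inner node of $\CS_v$, with probability at most $4M/\CL_n$. It equals or is cyclically adjacent to an earlier label, or to a label of $\CS_v$, with probability at most $6M/\CL_n$. The same holds with $u$ and $v$ exchanged, and $u\ne v$ w.h.p. Therefore
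\[
\Pv(\mathcal G^c)\le20M^2/\CL_n+o(1)\le10\ve^2+o(1).
\]

Now build the graph. Go through the inner nodes in order, first for $u$ and then for $v$. For each child edge, pair the half-edge it stands for with its label, and copy its weight. Each such step uses a fresh uniform label and a fresh weight. If a step is impossible, abandon the trees and complete the graph independently. This produces the weighted configuration model. On $\mathcal G$ no step fails, and given $\CS_u$ and $\CS_v$ the remaining, \emph{free}, half-edges are paired uniformly and receive fresh weights.

On $\mathcal G$, a self-avoiding path from $u$ to $v$ starts with a root-to-leaf path of $\CS_u$ and ends with a leaf-to-root path of $\CS_v$. These share no edge, so $W_n\ge T_u+T_v$.

\emph{Step 3: upper bound.}
Work on $\mathcal G$, and take $R'$ with $1-F(R')<c_0/20$. By (i) and (ii), the successors of the labels of the leaves are distinct free half-edges, and at least half of the half-edges of the vertex represented by $w_J$ are free. If $b_J\ge M/2$, this gives $M/4$ free half-edges within distance $T_u$ of $u$.

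Otherwise $\CS_u$ has more than $M/2$ edges. It has $1+\sum_{j<J}(b_j-1)$ leaves. This number is at least $M/4$ if $J\le M/4$. If $J>M/4$, it is w.h.p.\ at least $c_0M/8$, by the law of large numbers. The weights of $\CS_u$, in the order of use, are among the first $M$ terms of an i.i.d.\ sequence, so w.h.p.\ at most $c_0M/16$ of them exceed $1+R'$.

In all cases there are w.h.p.\ at least $c_0M/16$ free half-edges within distance $T_u+1+R'$ of $u$, and similarly for $v$. We \emph{reserve} disjoint sets of $\lfloor c_0M/32\rfloor$ of them, one for $u$ and one for $v$.

We enlarge these sets in rounds. In a round we pair the half-edges of one set one by one. If the partner is not reserved and the new edge has weight at most $1+R'$, we reserve the successor of the partner, and also its second successor when its vertex has degree at least three. We do so only for half-edges that are free and not yet reserved. The newly reserved half-edges replace the old set.

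As long as $O(\sqrt n)$ half-edges are paired or reserved, the conditional mean number of reservations per pairing is at least $(1+c_0)F(R')-o(1)\ge1+c_0/2$. The expected number of pairings in the round that hit a reserved half-edge is $O(1)$. By Azuma's inequality the set grows by a factor at least $1+c_0/4$ w.h.p., while the other set loses $O_\Pv(1)$ elements. A set at most doubles in a round. So, for any fixed $K$, after a bounded number of rounds both sets w.h.p.\ have at least $K\sqrt n$ elements.

Finally, pair the first set. The probability that no edge joins it to the second set is at most
\[
(1-K\sqrt n/\CL_n)^{\lfloor K\sqrt n/2\rfloor}\le\e^{-K^2/(2C_0)}+o(1).
\]
The first joining edge has a fresh weight $1+X'$, and then $W_n\le T_u+T_v+C(\ve,K)+X'$. Since $\ve$ and $K$ are arbitrary, Step 1 completes the proof.
\end{proof}

\section{Generation-dependent percolation}\label{s:perc}
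By \eqref{rec}, $h_i(t+\xi)\ge F(\xi)g_n(h_{i-1}(t))$. For a $1$-plan, induction gives $h_i(\xi_1+\dots+\xi_i)\ge s_i$, and hence
\begin{equation}\label{planbound}
t_n\le k+\xi_1+\dots+\xi_k .
\end{equation}
The next lemma is a converse, in which $F$ is replaced by test functions that we are free to choose.

\begin{lemma}[Selecting thresholds]\label{l:select}
Let $k$ be as in Lemma \ref{l:depth}, and let $z_0=h_k(t_n-k)\ge1/(4A_n)$. For $i=1,\dots,k$, let $\pi_i:[0,\infty)\to(0,\infty)$ satisfy $\E[1/\pi_i(X)]\le1$, where $\pi_i$ may depend on the values $\xi_j,z_j$ with $j<i$. Then one can successively choose $\xi_i\ge0$ and $z_i\in(0,1]$ such that
\[
z_{i-1}\le\pi_i(\xi_i)\,g_n(z_i),\qquad z_k=\sigma_n,\qquad k+\sum_{i=1}^k\xi_i\le t_n .
\]
\end{lemma}

\begin{proof}
Suppose that $z_{i-1}=h_{k-i+1}(t)>0$, where $t=t_n-k-\sum_{j<i}\xi_j$. If $\pi_i(\xi)g_n(h_{k-i}(t-\xi))<z_{i-1}$ held for all $\xi\ge0$, then \eqref{rec} would give $z_{i-1}<z_{i-1}\E[1/\pi_i(X)]\le z_{i-1}$. So the reverse inequality holds for some $\xi_i$, and $z_i:=h_{k-i}(t-\xi_i)$ is positive. At the end $z_k=h_0(t_n-k-\sum_i\xi_i)>0$, which gives the last two claims.
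\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
By \eqref{planbound}, $A_n\le\Gamma_n(1)+r+1$, and Proposition \ref{p:red} gives the upper bound. For the lower bound we show that $\Gamma_n(\rho)=O(A_n)$. Since $\Gamma_n(\rho)$ is non-increasing in $\rho$ and $F(0)<1$, we may assume that $\rho=(1+\ve)^2$ with $\ve\le1$, and that $\rho F(\delta)\le1$ for some $\delta>0$.

We apply Lemma \ref{l:select} with test functions that track the scale of the recent thresholds. Let $a_0=1$. Given $a_{i-1}$, put $b=a_{i-1}/(1+\ve)$ and
\[
a(\xi)=\begin{cases}b,&\xi\le b,\\2\xi/\ve,&\xi>b,\end{cases}
\qquad
\pi_i(\xi)=\rho F(a(\xi))\frac{a(\xi)}{a_{i-1}},\qquad a_i=a(\xi_i).
\]
For $2^jb<\xi\le2^{j+1}b$ we have $F(a(\xi))\ge F(2^{j+1}b)$ and $a(\xi)/b\ge2^{j+1}/\ve$. Hence
\[
\E[1/\pi_i(X)]\le\frac1{1+\ve}\Big(1+\sum_{j\ge0}\ve2^{-j-1}\Big)=1,
\]
as required. We have $a_i\le a_{i-1}/(1+\ve)+2\xi_i/\ve$ and $\sum_i\xi_i\le t_n-k\le A_n$. So $\hat A:=\sum_{i=0}^ka_i=O(A_n)$.

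Put $\hat z_i=z_ia_i/(2\hat A)\le1/2$. The first inequality in \eqref{gprop} gives
\begin{equation}\label{hat}
\hat z_k\le\sigma_n,\qquad \hat z_{i-1}\le\rho F(a_i)g_n(\hat z_i),\qquad \hat z_0\ge cA_n^{-2}.
\end{equation}
By \eqref{boost} there is a constant $J$ such that $J$ consecutive thresholds $R$ take any value $s$ to at least $\min\{\rho g_n(s),1/2\}$, even in a $1$-plan. Use the thresholds $a_k,\dots,a_1$ in this order, replacing each $a_i>\delta$ by $J$ copies of $R$. There are at most $\hat A/\delta$ replacements. By \eqref{hat}, the recursion of Definition \ref{d:plan} reaches at least $\hat z_0$. A further $O(1+\log A_n)$ copies of $R$ complete a $\rho$-plan. Its cost is $O(A_n)$, since $k-k_n\le A_n$.

Under \eqref{incr} we can choose $\rho$ and $\delta$ so that also $F(Mt)\ge\rho F(t)$ for $0<t\le\delta$. Replacing each threshold $a_i\le\delta$ by $Ma_i$ then gives a $1$-plan of cost $O(A_n)$.
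\end{proof}

\section{Tightness of the excess}\label{s:series}
By Proposition \ref{p:red}, the first two assertions of Theorem \ref{t:main} follow once we show that $A_n$ is bounded if $S_n$ is, and that $A_n/S_n\to1$ otherwise. We use the coordinate $x=-\log s$. In it, a $1$-plan starts at $\ell_n$, and a threshold $\xi$ sends $x$ to $\ph_n(x)+\log(1/F(\xi))$.

The function $f$ decreases to $0$, while $\la f(\la)$ is positive and non-decreasing. In particular,
\begin{equation}\label{fprop}
f(\la)\ge c/\la\quad(\la\ge1),\qquad f(\la)/a\le f(a\la)\le f(\la)\quad(a\ge1).
\end{equation}
Since $\Pv(X<q(x))\le\e^{-x}\le F(q(x))$, we also have
\begin{equation}\label{fq}
\e^{-x-\la q(x)}\le\E[\e^{-\la X}]\le\e^{-x}+\e^{-\la q(x)} .
\end{equation}

\subsection{The borderline case}
We first show that a single threshold attains $f(\la)$ asymptotically.

\begin{lemma}[Best threshold]\label{l:thr}
For every $\eta>0$ and all large $\la$ there is $\xi\ge0$ with
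$\xi+\la^{-1}\log(1/F(\xi))\le(1+\eta)f(\la)$.
\end{lemma}

\begin{proof}
We have $\la f(\la)\to\log(1/F(0))$. If $F(0)>0$, take $\xi=0$. Otherwise write $\sup_\xi F(\xi)\e^{-\la\xi}=\e^{-m}$. Then
\[
\e^{-m}\le\E[\e^{-\la X}]=\int_0^\infty\la\e^{-\la\xi}F(\xi)\,\mathrm d\xi\le\int_0^\infty\la\min\{\e^{-m},\e^{-\la\xi}\}\,\mathrm d\xi=(1+m)\e^{-m}.
\]
So $m\to\infty$ and $m\sim\la f(\la)$.
\end{proof}

Next we construct a function that counts fractions of a generation.

\begin{lemma}[A concave Abel function]\label{l:abel}
In case {\rm(B)}, $\la_{k+1}/\la_k\to1$. Moreover, there is a concave increasing function $\alpha$ on $[x_0,\infty)$ such that $\alpha(x)-\alpha(\ph(x))=1$ for $x\ge x_1$, and $\alpha'(x)\la(x)\to1$.
\end{lemma}

\begin{proof}
Concavity gives $0\le\la_{k+1}-\la_k\le\la'(x_k)\la_{k+1}$, and $\la'(x)\to0$. This proves the first claim. The inverse $\psi$ of $\ph$ is concave and increasing. Hence so is $\alpha_j(x)=(\psi^{\circ j}(x)-x_j)/\la_j$, and $\alpha_j(x_k)\to k$ for each $k$. By Helly's theorem a subsequence converges pointwise to a concave function $\alpha$ with $\alpha(x_k)=k$.

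For $x\in[x_k,x_{k+1}]$ and $k\ge1$ we have $\alpha_j(x)-\alpha_j(\ph(x))=\la(\psi^{\circ j}(x))/\la_j\to1$. For the same $x$, concavity gives $1/\la_{k+2}\le\alpha'(x)\le1/\la_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} in case {\rm(B)}]
Let
\[
\Phi(x)=\int_{x_0}^x\frac{f(\la(w))}{\la(w)}\,\mathrm dw,\qquad V_b=\alpha+b\Phi\quad(|b|\le2).
\]
The function $\Phi$ is concave, so $V_b$ is concave and increasing for $b\ge0$. As $x\to\infty$ we have $\la(w)\sim\la(x)$ uniformly in $|w-x|\le2\la(x)$. By \eqref{fprop}, $\Phi(x)-\Phi(\ph(x))\sim f(\la(x))$. Summing over $x=x_k$ proves \eqref{forms}.

Fix $\eta\in(0,1/10)$. For a large constant $y$, all large $n$, all $x\in[y,\ell_n]$ and all $|b|\le2$,
\begin{align}
|V_b'(w)\la(x)-1|&\le\eta\qquad\text{for }|w-x|\le2\la(x),\label{slope}\\
|V_b(x)-V_b(\ph_n(x))-1-bf(\la(x))|&\le\eta f(\la(x)).\label{step}
\end{align}
Indeed, \eqref{slope} follows from Lemma \ref{l:abel} and $f\to0$. With $\ph$ in place of $\ph_n$, the left side of \eqref{step} is $o(f(\la(x)))$. Passing to $\ph_n$ changes it by at most $2|\ph_n(x)-\ph(x)|/\la(x)$. By (B) and \eqref{fprop}, this is at most $\eta f(\la(x))/2$ when $y$ is large. We also take $y$ so large that, in this range, $|\ph_n(x)-\ph(x)|\le\la(x)/4\le x/16$, $f(\la(x))\le1/4$, and Lemma \ref{l:thr} applies to $\la(x)$.

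\emph{The graph-distance.} Iterate $\ph_n$ from $\ell_n$ until the value drops below $y$. It then lies in $[y/2,y)$, and by \eqref{boost} the number of steps taken is $k_n+O(1)$. By \eqref{step}, each step lowers $V_{2\eta}$ by at least $1$ and lowers $V_{-2\eta}$ by at most $1$. Therefore
\begin{equation}\label{kn}
|k_n-\alpha(\ell_n)|\le2\eta\Phi(\ell_n)+O(1).
\end{equation}

\emph{Upper bound on $t_n$.} Let $V=V_{1+5\eta}$. At a point $x\in[y,\ell_n]$, use the threshold $\xi$ of Lemma \ref{l:thr} for $\la=\la(x)$. The next point $x'=\ph_n(x)+\log(1/F(\xi))$ lies in $[x-2\la,x-\la/4]$. By \eqref{slope} and \eqref{step},
\[
V(x)-V(x')\ge1+(1+4\eta)f(\la)-(1+\eta)\big((1+\eta)f(\la)-\xi\big)\ge1+\xi .
\]
Once below $y$, finish the plan with a bounded number of thresholds $R$. Then \eqref{planbound} gives
\begin{equation}\label{tup}
t_n\le\alpha(\ell_n)+(1+5\eta)\Phi(\ell_n)+O(1).
\end{equation}

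\emph{Lower bound on $t_n$.} Now let $V=V_{1-5\eta}$. In Lemma \ref{l:select}, let $y_i$ be the point of $[y,\ell_n]$ closest to $-\log z_i$, and take
\[
\pi_i(\xi)=\exp\{\mu_i(\xi-f(\mu_i))\},\qquad\mu_i=1/V'(y_{i-1}).
\]
Then $\E[1/\pi_i(X)]=1$. We claim that
\begin{equation}\label{inc}
V(y_i)\le V(y_{i-1})+1+\xi_i .
\end{equation}
This is clear if $y_i\le y_{i-1}$. Otherwise $y_{i-1}<\ell_n$ and $y_i>y$, so $\e^{-y_{i-1}}\le z_{i-1}$ and $z_i\le\e^{-y_i}$. The lemma then gives $\ph_n(y_i)\le y_{i-1}+\mu_i(\xi_i-f(\mu_i))$. Since $V$ is concave,
\[
V(\ph_n(y_i))\le V(y_{i-1})+\xi_i-f(\mu_i).
\]
By \eqref{slope} and \eqref{fprop}, $f(\mu_i)\ge(1-\eta)f(\la(y_{i-1}))\ge(1-\eta)f(\la(y_i))$. Together with \eqref{step} at $x=y_i$, this proves \eqref{inc}.

We have $y_k=\ell_n$ and $y_0\le y+\log(4A_n)$. Summing \eqref{inc} gives
\begin{equation}\label{tlow}
t_n\ge\alpha(\ell_n)+(1-5\eta)\Phi(\ell_n)-O(1+\log A_n).
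\end{equation}
From \eqref{kn}, \eqref{tup} and \eqref{tlow},
\[
(1-7\eta)\Phi(\ell_n)-O(1+\log A_n)\le A_n\le(1+7\eta)\Phi(\ell_n)+O(1).
\]
As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The heavy case}
Here $\ph$ need not be convex. We use instead that the losses caused by thinning can be made exponentially small relative to $x_k$.

\begin{proof}[Proof of Theorem \ref{t:main} in case {\rm(H)}]
We have $x_{k-1}\le\theta x_k$, so $(1-\theta)x_k\le\la_k\le x_k$. Fix $\eta\in(0,1)$ and write $k'=\lfloor(1-\eta)k\rfloor$ and $Q_n=\sum_{k=1}^{\kappa_n}q(x_k)$. The sequence $q(x_k)$ is non-increasing. Comparing sums with integrals, we get for fixed $a>0$ and $j\ge0$ that
\begin{equation}\label{dilate}
\sum_{i\ge0:\ j+\lfloor ai\rfloor<\kappa_n}q(x_{j+\lfloor ai\rfloor})=Q_n/a+O(1).
\end{equation}
By \eqref{fq}, as soon as $q(x_k)\le1$,
\[
q(x_k)-\frac{\log2}{\la_k}\le f(\la_k)\le q(x_{k'})+\frac{x_{k'}}{\la_k}.
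\]
Both fractions are summable in $k$. So $Q_n-O(1)\le S_n\le Q_n/(1-\eta)+O(1)$, which proves \eqref{forms}.

\emph{Two barriers.} Choose $\ve>0$ with $\e^{-\ve}>\max\{\theta^{1-\gamma},\theta^\eta\}$, and let $x_k^\pm=x_k\exp(\pm\e^{-\ve k})$. We use that $\ph(x)/x^p$ is eventually non-increasing for $p=\e^{\ve/2}$. For large $k$ this gives
\begin{align*}
\ph(x^+_{k+1})&\le x_k\exp(\e^{-\ve/2}\e^{-\ve k})\le x_k^+-c\,\e^{-\ve k}x_k,\\
\ph(x^-_{k+1})&\ge x_k\exp(-\e^{-\ve/2}\e^{-\ve k})\ge x_k^-+c\,\e^{-\ve k}x_k .
\end{align*}
Both $x_k^\gamma$ and $x_{k'}$ are $o(\e^{-\ve k}x_k)$. Hence there is $k_*$ such that, for $k\ge k_*$ and $0\le x\le\ell_n$,
\begin{equation}\label{barrier}
x\le x_{k+1}^+\ \Longrightarrow\ \ph_n(x)+x_{k'}\le x_k^+,\qquad\quad
x\ge x_{k+1}^-\ \Longrightarrow\ \ph_n(x)\ge x_k^- .
\end{equation}
Since $x^-_{\kappa_n-1}\le\ell_n\le x^+_{\kappa_n}$, we get $k_n=\kappa_n+O(1)$. So $\CD_n-2\kappa_n$ is tight.

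\emph{Upper bound.} Use the thresholds $q(x_{k'})$ for $k=\kappa_n-1,\dots,k_*$. The resulting points stay in $[0,\ell_n]$, because $\ph_n(\ell_n)+x_{k'}\le(\theta+o(1))\ell_n$ for $k<\kappa_n$. By \eqref{barrier} the last point is at most $x_{k_*}^+$. Finish the plan with a bounded number of thresholds $R$. By \eqref{planbound} and \eqref{dilate}, $A_n\le Q_n/(1-\eta)+O(1)$.

\emph{Lower bound.} Let $j(i)=j_0+\lfloor\eta i\rfloor$ with $j_0\ge k_*$, and consider the depths $i$ with $i+j(i)<\kappa_n$. By \eqref{barrier}, the probability that some edge of depth $i$ has $X_e<q(x_{i+j(i)})$ is at most
\[
g_n^{\circ i}(\e^{-x_{i+j(i)}})\le\exp(-x^-_{j(i)}).
\]
For large $j_0$ these probabilities sum to at most $1/8$. So with positive probability none of these events occurs, while the event in Lemma \ref{l:depth} does. The edge given by that lemma has depth at least $\kappa_n-O(1)$ and delay at most $A_n$. Summing over its ancestors and using \eqref{dilate}, we find $A_n\ge Q_n/(1+\eta)-O(1)$. As $\eta$ is arbitrary, the proof is complete.
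\end{proof}

\section{Tightness versus explosion}\label{s:univ}
\begin{proof}[Proof of Theorem \ref{t:univ}]
Let $g(s)=1-\E[(1-s)^B]$ and $\ph_\infty(x)=-\log g(\e^{-x})$. Then $g_n\to g$ uniformly, so $k_n\to\infty$. Also $\ph_\infty-\ph$ is $O(\ph^\gamma)$ in case (H) and $o(1)$ in case (B). By the \emph{limit tree} we mean the tree of Section \ref{s:red} with $B$ in place of $B_n$. By K\"onig's lemma, $X$ is explosive if there are $c,C>0$ such that, for every $j$,
\begin{equation}\label{konig}
\Pv(\text{some edge of depth $j$ in the limit tree has delay at most }C)\ge c .
\end{equation}

\emph{The inclusion.} If $\Delta_n$ is tight, then $A_n$ is bounded. For fixed $j$, letting $n\to\infty$ in Lemma \ref{l:depth} gives \eqref{konig} with $c=1/4$.

\emph{Equality under \eqref{univ}.} Let $X$ be explosive. For large $k$ we have $\ph_\infty(x_{k+2})\ge x_k$. So, for large $i$, some edge of depth $i$ has $X_e<q(x_{3i})$ with probability at most $g^{\circ i}(\e^{-x_{3i}})\le\e^{-x_i}\le\e^{-i}$. By the Borel--Cantelli lemma, explosion forces $\sum_iq(x_{3i})<\infty$. Hence $\sum_jq(x_j)<\infty$.

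For large $j$ we have $x_j\le2j\la_j$, and three applications of \eqref{univ} give $\la_{C^3j}\ge j^3\la_j$. By \eqref{fq}, $f(\la_{C^3j})\le q(x_j)+2/j^2$. Since $f(\la_k)$ is non-increasing in $k$, \eqref{crit} holds.

\emph{Strict inclusion when \eqref{univ} fails.} We are then in case (B). Choose $N_1<N_2<\dots$ with
\[
\la_{4^jN_j}<N_j\la_{N_j},\qquad\la_{N_j}\ge2^{j+1},
\]
and put $\ve_j=2^{-j}/N_j$. Let $F$ be the continuous distribution function obtained by linear interpolation from
\[
F(0)=0,\qquad F(2\ve_{j+1})=F(\ve_j)=\e^{-\la_{N_j}/2}\quad(j\ge1),\qquad F(2\ve_1)=1 .
\]
For $\mu=N_j\la_{N_j}$,
\[
\E[\e^{-\mu X}]\le F(\ve_j)+\e^{-\mu\ve_j}\le2\e^{-\mu\ve_j}\le\e^{-\mu\ve_j/2}.
\]
Thus $f(\la_k)\ge\ve_j/2$ for all $k\le4^jN_j$. The series \eqref{crit} is therefore at least $2^{j-1}$ for every $j$, and $F\notin\mathcal T$.

On the other hand, $q(\la_k/2)\le2\ve_{j+1}$ for $N_j\le k<N_{j+1}$, so $\sum_kq(\la_k/2)<\infty$. Take $y$ large, so that $\ph_\infty(x)+\la(x)/2\le x-\la(x)/3$ for $x\ge y$. Start from any $w_0>y$, set $w_{i+1}=w_i-\la(w_i)/3$, and let $m$ be the first index with $w_m<y$.

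Apply the induction that led to \eqref{planbound} in the limit tree, with marking probability $\e^{-w_0}$ and thresholds $q(\la(w_i)/2)$. It shows that, with probability at least $\e^{-y}$, some edge of depth $m$ has delay at most $\sum_{i<m}q(\la(w_i)/2)$. Each interval $[x_k,x_{k+1})$ contains at most $1+3\la_{k+1}/\la_k=O(1)$ of the points $w_i$. So this delay is bounded uniformly in $w_0$. Since $m\to\infty$ as $w_0\to\infty$, \eqref{konig} holds and $F\in\mathcal E$.
\end{proof}

\section{I.i.d.\ degrees}\label{s:iid}
\subsection{Proof of Proposition \ref{p:iid}}
It suffices to find, for each $\ve>0$, sets of degree sequences of probability at least $1-\ve$ such that every choice of one sequence for each large $n$ satisfies our assumptions with the stated profile. The conclusions then hold uniformly on these sets, as one sees by choosing a worst sequence for each $n$.

By the law of large numbers, \eqref{standing} holds w.h.p., and the law of $B_n$ converges in probability to that of $B$, where $\Pv(B=k)=(k+1)\Pv(D=k+1)/\E[D]$. Let $g(s)=1-\E[(1-s)^B]$. The half-edge that is added when $\CL_n$ is odd changes $g_n$ by a factor $1+O_\Pv(1/n)$, uniformly in $s$, and we ignore it.

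Let $p_j=\Pv(D\ge j)$, and let $p_{n,j}$ be the proportion of degrees that are at least $j$. As a process in $j$, the ratio $p_{n,j}/p_j$ is a martingale with mean one and variance at most $1/(np_j)$. By Doob's inequalities, with probability at least $1-1/K-1/(\delta^2np_b)$,
\begin{equation}\label{doob}
p_{n,j}\le Kp_j\quad\text{for all }j,\qquad|p_{n,j}/p_j-1|\le\delta\quad\text{for all }j\le b .
\end{equation}
We have $\CL_n/n=\sum_{j\ge1}p_{n,j}$, and summation by parts gives
\[
\frac{\CL_n}ng_n(s)=\sum_{j\ge2}\omega_j(s)p_{n,j},\qquad\E[D]\,g(s)=\sum_{j\ge2}\omega_j(s)p_j,
\]
where $\omega_j(s)=1-(1-s)^{j-1}+(j-1)s(1-s)^{j-2}\asymp\min\{1,sj\}$. Put $P_b=\sum_{j>b}p_j$. On the event \eqref{doob},
\begin{equation}\label{ratio}
\sup_{\sigma_n\le s\le1}\Big|\frac{g_n(s)}{g(s)}-1\Big|\le C\Big(\delta+\frac{KP_b}{g(\sigma_n)}\Big).
\end{equation}

\emph{Cases {\rm(a)} and {\rm(b)}.} Take $K$ large, $\delta=1/2$ and $b=\lceil n^{1/2+\eta}\rceil$, with $\eta>0$ so small that $np_b\to\infty$. On \eqref{doob}, for $s\ge\sigma_n$,
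\[
c\sum_{2\le j\le s^{-1-2\eta}}\min\{1,sj\}p_j\le g_n(s)\le C\sum_{j\ge2}\min\{1,sj\}p_j .
\]
In case (a), both sums are $s^{\tau-2}L(1/s)\e^{O((\log1/s)^\gamma)}$ as $s\to0$. This follows from Potter's bounds \cite[Theorem 1.5.6]{BGT} and $(\log j)^\gamma\le(\log1/s)^\gamma+|\log(sj)|^\gamma$. The function $L_0$ exists by Karamata's representation \cite[Theorem 1.3.1]{BGT}, and $\ph'(x)\to\tau-2$. So (H) holds. In case (b), both sums are of order $(\log1/s)^{-a}$, and (H) holds again.

\emph{Case {\rm(c)}.} Write $p_j=L(j)/j^2$ and $m(y)=\E[D^2;D\le y]/\E[D]$. By Karamata's theorems \cite[Sections 1.5--1.7]{BGT}, $m$ is slowly varying, $L=o(m)$, $P_b\sim(b+1)p_{b+1}$ and $g(s)\sim s\,m(1/s)$.

Put $m_n=m(\sqrt n)\to\infty$. Let $b$ be the largest integer with $np_b\ge m_n^{1/2}$, and let $\delta=m_n^{-1/6}$. If $b\ge\sqrt n$, then $P_b=O(L(\sqrt n)/\sqrt n)$. If $b<\sqrt n$, then
\[
P_b\sim\sqrt{p_{b+1}L(b+1)}=O(m_n^{3/4}/\sqrt n).
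\]
In both cases $P_b=o(g(\sigma_n))$. So the right side of \eqref{ratio} tends to zero for each fixed $K$, and (B) holds.\qed

\subsection{Proof of Theorem \ref{t:counter}}
We put the mass of $B$ on a lacunary set. The unthinned iteration of $g$ then just keeps up with the atoms, whereas any thinning makes it slip from one chain of atoms to the next.

\emph{The degrees.} Let $\theta=\tau-2$ and $s(t)=\exp(-\theta^{-t})$, so that $s(t)^\theta=s(t-1)$. Start from a large integer $K_1$. Given $K_N$, put
\[
a_0=K_N+1,\qquad m_i=\lceil N\theta^{-a_i}\rceil,\qquad a_{i+1}=a_i+m_i-1/N\quad(0\le i<N),
\]
and let $K_{N+1}=a_N+1$, which is an integer. Let
\[
T=\bigcup_{N\ge1}\big([K_N,K_{N+1}]\cap N^{-1}\mathbb Z\big),
\]
and write $t^+$ for the element of $T$ that follows $t$. Since $K_N\ge N$, we have $s(t^+)/s(t)\to0$ as $t\to\infty$. With $b_t=\lceil1/s(t)\rceil$, define
\[
\Pv(B=b_t)=(1+t^{-1/2})\,s(t-1)\qquad(t\in T).
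\]
For large $K_1$ the $b_t$ are distinct and these masses sum to less than one. We put the remaining mass at $B=2$.

Let $\Pv(D=b+1)$ be proportional to $\Pv(B=b)/(b+1)$. Because $t^+-t\to0$, we have $\Pv(D>x)=x^{1-\tau+o(1)}$ and $g(s)=s^{\theta+o(1)}$. Apply \eqref{ratio} with $b=\lceil n^{1/2+\eta}\rceil$, $\delta=n^{-\eta}$, $K=\log n$ and $\eta$ small. It shows that w.h.p.
\begin{equation}\label{close}
|g_n(s)/g(s)-1|\le n^{-c}\qquad(\sigma_n\le s\le1).
\end{equation}
From now on we fix degree sequences that satisfy \eqref{standing} and \eqref{close}.

For $t\in T$ we have $g(s)\le s\E[B;B\le b_t]+\Pv(B>b_t)$, and each of the two terms is dominated by a single atom. So, as $t\to\infty$ and uniformly in $s$,
\begin{equation}\label{gup}
g(s)\le(1+o(1))\Big(s\,\frac{s(t-1)}{s(t)}+s(t^+-1)\Big).
\end{equation}
For $s(t^+)\le s\le s(t)$, the bracket equals $s^\theta\big[(s/s(t))^{1-\theta}+(s(t^+)/s)^\theta\big]$. Both ratios are at most one and their product tends to zero. Hence
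\begin{equation}\label{gpower}
g(s)\le(1+o(1))s^\theta\qquad(s\to0).
\end{equation}

\emph{The graph-distance.} Let $\chi_n=\log\ell_n/|\log\theta|$, so that $s(\chi_n)=\sigma_n$. By \eqref{close} and \eqref{gpower}, $\ph_n(x)\ge\theta x-C$ on $[0,\ell_n]$. Thus $k_n\ge\chi_n-O(1)$.

Conversely, let $\ve_t=t^{-1/2}/2$ and $\hat s_t=\ve_ts(t)$. Every large integer $t$ lies in $T$, and
\[
g(\hat s_t)\ge(1+2\ve_t)s(t-1)(1-\e^{-\ve_t})\ge(1+\ve_t)\ve_ts(t-1)\ge(1+\ve_t/2)\hat s_{t-1}.
\]
For large integers $t\le\lceil\chi_n\rceil$, \eqref{close} now shows that $s\ge\max\{\sigma_n,\hat s_t\}$ implies $g_n(s)\ge\hat s_{t-1}$. Since $\sigma_n\ge\hat s_{\lceil\chi_n\rceil}$, we get $k_n=\chi_n+O(1)$. Proposition \ref{p:red} gives the claim about $\CD_n$.

\emph{Thinning loses a generation in each block.} Fix $p\in(0,1)$ and let $G=pg$. By \eqref{gpower},
\begin{equation}\label{onestep}
G(s(t))\le s(t-1)\qquad\text{for all large real }t .
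\end{equation}
We claim that, for all large $N$,
\begin{equation}\label{block}
G^{\circ(K_{N+1}-K_N+1)}(s(K_{N+1}))\le s(K_N).
\end{equation}
Fix $i<N$ and write $a=a_i$, $m=m_i$ and $t_j=a-1/N+j$ for $0\le j\le m$. Then $t_j\in T$, $t_j^+=t_j+1/N$ and $t_m=a_{i+1}$. Let
\[
z_j=G^{\circ(m-j)}(s(t_m))/s(t_j),\qquad\zeta=s(a)/s(t_0).
\]
Here $z_m=1$, and $\zeta\to0$ as $N\to\infty$, uniformly in $i$. Fix $p'\in(p,1)$. For large $N$, \eqref{gup} at $t=t_j$ gives $z_{j-1}\le p'(z_j+\zeta^{\theta^{-(j-1)}})$. Therefore
\[
z_0\le(p')^m+p'\sum_{j\ge0}\zeta^{\theta^{-j}}=(p')^m+(p'+o(1))\zeta .
\]
Also $(p')^m\le s(a)^{N\log(1/p')}=o(\zeta)$. So $z_0\le\zeta$, which says that $G^{\circ m_i}(s(a_{i+1}))\le s(a_i)$. Now $\sum_im_i=a_N-a_0+1$. Adding one step of \eqref{onestep} at each end proves \eqref{block}.

Let $N_0$ be large and let $N(n)=\max\{N:K_N\le\chi_n\}$, which tends to infinity. By \eqref{onestep} and \eqref{block}, after
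\[
\lfloor\chi_n\rfloor-K_{N_0}+N(n)-N_0
\]
steps the $G$-orbit of $\sigma_n$ is still at most $s(K_{N_0})$. This orbit is non-decreasing, since $G(\sigma_n)\ge\sigma_n$. As $N_0$ is arbitrary and $k_n=\chi_n+O(1)$, we conclude that
\begin{equation}\label{slow}
(pg)^{\circ(k_n+C)}(\sigma_n)\to0\qquad\text{for every }p\in(0,1)\text{ and every integer }C .
\end{equation}

\emph{The excess.} Given $X$, choose $\rho>1$ and $\delta>0$ with $p_0:=\rho F(\delta)<1$, and let $p\in(p_0,1)$. Suppose that for infinitely many $n$ there is a $\rho$-plan whose cost is at most a fixed integer $C$. It has length $k\le k_n+C$, and at most $C/\delta$ of its thresholds exceed $\delta$. The first inequality in \eqref{gprop} then gives, by induction,
\[
(p_0g_n)^{\circ k}(\sigma_n)\ge p_0^{C/\delta}/2 .
\]
By \eqref{close}, the left side is at most $(pg)^{\circ(k_n+C)}(\sigma_n)$. This contradicts \eqref{slow}. Hence $\Gamma_n(\rho)\to\infty$, and $\Delta_n\convp\infty$ by Theorem \ref{t:gen}.\qed

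\end{document}
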